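\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[A Restriction Theorem]{A Restriction Theorem and a Numerical Criterion for Constant Scalar Curvature K\"ahler Metrics}
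\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $L$ be a line bundle on a projective manifold $Y$, and let $X$ be a general hypersurface section of large degree $d$. We prove that the Mabuchi energy of $(X,L)$ is proper, with a constant of order $d$, if and only if the subvarieties of $Y$ satisfy a uniform slope inequality. Apart from a borderline case, this decides whether $c_1(L|_X)$ contains a metric of constant scalar curvature. The proof rests on restriction theorems of Mehta--Ramanathan type for slopes and for ampleness. The second of these computes the limit of the ample cones of the hypersurfaces. When $Y$ is toric, both answers are finite lists of inequalities.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statement of Results}

Let $Y\subset\PP^M$ be a smooth complex projective variety of dimension $n+1\geq 3$, with hyperplane class $A$. We write $X_d$ for the section of $Y$ by a hypersurface of degree $d$. Subvarieties are reduced and irreducible. A property holds for \emph{general} $X_d$ if it holds on a nonempty Zariski open set of hypersurfaces.

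\begin{definition}\label{positive}
A class $L\in N^1(Y)_{\RR}$ is \textbf{\emph{positive}} if $(L^p\cdot A\cdot V)>0$ for every subvariety $V\subseteq Y$ of dimension $p+1\geq 2$. For such a class we put
\begin{equation}\label{sdef}
\mu(A\cdot V):=p\,\frac{(L^{p-1}\cdot A^2\cdot V)}{(L^p\cdot A\cdot V)}\ ,\qquad
s(L):=\inf_{V\subsetneq Y}\frac{\mu(A\cdot Y)-\mu(A\cdot V)}{\codim V}\ .
\end{equation}
The infimum is over subvarieties of positive dimension, and $\mu(A\cdot V):=0$ when $V$ is a curve. We call $L$ \textbf{\emph{stable}} if $s(L)>0$ and \textbf{\emph{unstable}} if $s(L)<0$.
\end{definition}

Ample classes are positive, but a positive class need not be nef. Positivity turns out to be the exact condition for $L$ to polarize the hypersurfaces.

\begin{theorem}\label{ample}
For $L\in N^1(Y)_{\RR}$ the following are equivalent.
\begin{enumerate}
\item $L$ is positive.
\item There are $\eta>0$ and $d_0$ such that $L-\eta A$ is ample on a general $X_d$ for every $d\geq d_0$.
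\item $L$ is ample on a general $X_d$ for some $d$.
\end{enumerate}
\end{theorem}

For a polarized manifold $(X,L)$ and a K\"ahler form $\om\in c_1(L)$, let $\nu_\om$ be the Mabuchi energy on the space $\mathcal H_\om$ of K\"ahler potentials. Its best coercivity constant is
\[
\sigma(X,L):=\sup\{\epsilon\in\RR \mid \nu_\om-\epsilon(I_\om-J_\om)\ \mbox{is bounded below on}\ \mathcal H_\om\}\ .
\]
The functionals are recalled in Section \ref{appendix}. Here is the main result.

\begin{theorem}\label{main}
Let $L\in N^1(Y)_{\QQ}$ be positive and let $t\in\RR$. For all sufficiently large $d$ and general $X_d$:
\begin{enumerate}
\item if $t>s(L)$, then $\sigma(X_d,L)\leq td$;
\item if $t<s(L)$ and $A-tL$ is ample on $Y$, then $\sigma(X_d,L)\geq td$.
\end{enumerate}
In particular, $L$ is \textbf{stable} if and only if there is an $\epsilon>0$ such that $\sigma(X_d,L)\geq\epsilon d$ for all large $d$ and general $X_d$.
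\end{theorem}

\begin{corollary}\label{csck}
If $L$ is stable, then for all large $d$ a general $X_d$ has a constant scalar curvature K\"ahler (cscK) metric in $c_1(L)$. If $L$ is unstable, then for all large $d$ the Mabuchi energy of a general $(X_d,L)$ is unbounded below, and there is no such metric.
\end{corollary}

This is Theorem \ref{main} combined with Theorem \ref{existence}. The ambient manifold is not required to carry any canonical metric. When $n\geq3$ every line bundle on a smooth $X_d$ comes from $Y$, by the Lefschetz theorem.

\begin{corollary}\label{toric}
Suppose a connected solvable linear algebraic group acts on $Y$ with finitely many orbits, as happens for toric and spherical varieties. Then positivity of $L$ and the value $s(L)$ are determined by the orbit closures. Thus the criterion of Corollary \ref{csck} consists of finitely many polynomial inequalities in $L$.
\end{corollary}

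\begin{corollary}\label{homogeneous}
Let $Y$ be a flag manifold or an abelian variety, and let $L$ be any ample line bundle on $Y$. For all large $d$, a general $X_d$ has a cscK metric in $c_1(L)$.
\end{corollary}

\begin{remark}
In \cite{paul}, Paul proposed to decide properness of the Mabuchi energy by comparing weight polytopes, and singled out the need for estimates that are uniform over all the spaces of Bergman metrics. For stable $L$, Theorem \ref{main} supplies such estimates. We make no use of the numerical criterion for pairs stated in \cite{paul}. It fails in general \cite{psz}, and arcs must be used in place of one parameter subgroups \cite{dr}.

There are now algebraic characterizations of the existence of cscK metrics on arbitrary polarized manifolds, due to Boucksom--Jonsson \cite{bj}, Darvas--Zhang \cite{dz} and Trusiani \cite{tru}; see \cite{liu} for the failure of the non-uniform statement. They require testing all degenerations of $X$. Our aim is a criterion that can be evaluated.
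\end{remark}

\begin{remark}
The closest existence results come from the $J$-equation. They give cscK metrics in classes near $K_X$ \cite{xchen,weinkove}. More generally, by the theorem of G.~Chen \cite{gchen} (see also \cite{ls,dp,song}), they apply whenever \emph{every subvariety of $X$} satisfies a slope inequality. The expression $s(L)$ is modeled on Sj\"ostr\"om Dyrefelt's formula \cite{sd} for the threshold of that equation. The difficulty is that $X_d$ has many subvarieties which are not cut out from $Y$, and even its ample cone is usually unknown. Theorem \ref{slopes} below shows that these extra subvarieties do not change the maximal slope in the limit. The upper bound in Theorem \ref{main} is the easier half, and follows the method of Ross--Thomas \cite{rt} and Lejmi--Sz\'ekelyhidi \cite{ls}.
\end{remark}

\begin{remark}
The Lefschetz principle is false for ample cones \cite{hlw}, and Ottem \cite{ottem} studied these cones for hypersurfaces in products of projective spaces. Theorem \ref{ample} gives their limit in any ambient manifold.
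\end{remark}

Our results are asymptotic. We do not estimate how large $d$ must be, we do not treat special hypersurfaces, and we leave the existence question open when $s(L)=0$.

\section{Slopes and (Un)stable Classes}\label{sec:slopes}

Let $B$ be a divisor class and $W$ a cycle class of dimension $w\geq 1$ with $(L^w\cdot W)>0$. The \textbf{\emph{slope}} of $W$ is
\[
\mu_B(W):=w\,\frac{(L^{w-1}\cdot B\cdot W)}{(L^w\cdot W)}\ .
\]
It is linear in $B$, and $\mu_L(W)=w$. Zero-cycles have slope $0$. The slope in \eqref{sdef} is $\mu=\mu_A$. The following restriction theorem is the algebraic content of Theorem \ref{main}.

\begin{theorem}\label{slopes}
Let $L,B\in N^1(Y)_\QQ$, with $L$ positive and $B$ ample. Let
\[
c>\mu_{\max}:=\sup_{V\subseteq Y}\mu_B(A\cdot V)\ .
\]
Then for all large $d$ and general $X_d$, every subvariety $W\subseteq X_d$ has $\mu_B(W)<c$.
\end{theorem}

Theorems \ref{ample}, \ref{slopes} and \ref{main} are proved, in that order, in Section \ref{sec:restriction}. First we show how to compute $s(L)$.

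\begin{proof}[Proof of Corollary \ref{toric}]
Every effective cycle on $Y$ is rationally equivalent to an effective sum of orbit closures \cite{fmss}. The condition $(L^p\cdot A\cdot V)>0$ is linear in $[V]$. So is the condition $\mu(A\cdot Y)-\mu(A\cdot V)\geq t(n-p)$, once it is multiplied by $(L^p\cdot A\cdot V)$.
\end{proof}

Suppose $Y$ is toric and $L$ is ample. An orbit closure of dimension $p+1$ corresponds to parallel faces $P$ and $Q$ of the polytopes of $A$ and $L$, and its slope is a ratio of mixed volumes:
\[
\mu(A\cdot V)=p\,\frac{\mathrm{MV}(P,P,Q,\dots,Q)}{\mathrm{MV}(P,Q,Q,\dots,Q)}\ .
\]

\begin{example}
Let $Y$ be the blow-up of $\PP^3$ at a point, with hyperplane class $h$ and exceptional divisor $e$. Take $A=2h-e$ and $L=h-xe$. The invariant divisors have classes $e$, $h-e$ and $h$. The denominators in \eqref{sdef} for these divisors and for $Y$ are $x$, $2-x$, $2$ and $2-x^2$. The corresponding slopes are
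\[
\frac1x\ ,\qquad \frac{3}{2-x}\ ,\qquad 2\ ,\qquad \frac{2(4-x)}{2-x^2}\ .
\]
So $L$ is positive exactly for $0<x<\sqrt2$, although it is ample only for $0<x<1$. In the positive range the last slope always exceeds the second and third. For rational $x$ and large $d$, a general $(X_d,L)$ is therefore cscK if $4-\sqrt{14}<x<\sqrt2$, and is not cscK if $0<x<4-\sqrt{14}$.
\end{example}

\begin{proof}[Proof of Corollary \ref{homogeneous}]
Choose K\"ahler forms $\om\in c_1(L)$ and $\chi\in c_1(A)$ invariant under a transitive compact group. The eigenvalues $\lambda_1\geq\dots\geq\lambda_{n+1}>0$ of $\chi$ with respect to $\om$ are constant. Let $\Phi=2e_2/e_1$, where $e_i$ are the elementary symmetric functions. On a $(p+1)$-plane where the eigenvalues are $\lambda'$, we have
\[
p\,\chi^2\wedge\om^{p-1}=\Phi(\lambda')\,\chi\wedge\om^p\ .
\]
The min-max principle gives $\lambda_i'\leq\lambda_i$. The function $\Phi$ is strictly increasing in each nonnegative variable as long as the others are not all zero. Hence for every $V\subsetneq Y$,
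\[
\mu(A\cdot V)\leq\Phi(\lambda_1,\dots,\lambda_n,0)<\Phi(\lambda_1,\dots,\lambda_{n+1})=\mu(A\cdot Y)\ .
\]
Thus $L$ is stable, and Corollary \ref{csck} applies.
\end{proof}

\section{Generic Hypersurfaces, Derivations, and Negative Curves}\label{sec:generic}

The goal of this section is to trap the negative curves of an effective divisor inside subvarieties of $Y$ whose degrees do not depend on $d$.

Let $k_0\subset\CC$ be a finitely generated field over which $Y$ is defined. A form $f$ is \textbf{\emph{generic}} over $k_0$ if its coefficients are algebraically independent over $k_0$. In this section $X=Y\cap\{f=0\}$, with $f$ generic of degree $d$.

\subsection{Subvarieties of bounded degree}
We shall also work in a product $\PP$ of projective spaces. Let $P$ be its multigraded coordinate ring, let $\one=(1,\dots,1)$, and measure degrees by $H=\OO(\one)$.

\begin{lemma}\label{bounded}
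Let $V\subseteq\PP$ be a subvariety of degree at most $\Delta$. The following hold, with bounds depending only on $\PP$ and $\Delta$.
\begin{enumerate}
\item $V$ is defined over a finitely generated extension $k_1$ of $k_0$ of transcendence degree at most $R=R(\Delta)\geq1$.
\item $\Sing V$ lies in a hypersurface of bounded degree which does not contain $V$.
\item There are homogeneous $\CC$-linear derivations of $P$, of bounded multidegree, which preserve the ideal of $V$ and span the tangent space of the multicone over $V$ at every point lying over $V\setminus\Sing V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using cones over $V$ in the Segre embedding, one sees that the forms of multidegree $\Delta\one$ vanishing on $V$ define it as a set and generate its ideal at smooth points. The space of these forms is a point of a Grassmannian of bounded dimension, which gives (1).

Let $r=\codim V$, and let $G_1,\dots,G_r$ range over such forms. A suitable $r\times r$ minor of their Jacobian matrix gives (2). For (3) take the derivations
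\[
u\longmapsto\det\frac{\partial(G_1,\dots,G_r,u)}{\partial(x_{i_0},\dots,x_{i_r})}\ .
\]
They preserve the ideal, since any $r+1$ of its elements have dependent differentials along the multicone. Where $dG_1,\dots,dG_r$ are independent, they span the common kernel.
\end{proof}

We also recall that the subvarieties of $Y$ of bounded degree have only finitely many numerical classes, because Chow varieties are of finite type.

\begin{lemma}\label{bertini}
Given $\Delta$, the following holds for all large $d$ and all $V\subseteq Y$ of degree at most $\Delta$. If $V$ is a curve, then $V\not\subseteq X$. If $\dim V\geq2$, then $V\cap X$ is irreducible and generically reduced, of codimension one in $V$.
\end{lemma}

\begin{proof}
Take $k_1$ and $R$ from Lemma \ref{bounded}. The form $f$ lies in no closed subset of codimension greater than $R$ defined over $k_1$. Containing a given curve imposes at least $d+1$ conditions. When $\dim V\geq 2$, a theorem of Benoist \cite{benoist} says that the forms of degree $d$ violating the second assertion make up a closed set of codimension at least $d-1$. Both sets are defined over $k_1$, so $d>R+1$ suffices.
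\end{proof}

From now on $V\cap X$ carries its reduced structure. Its cycle class is $dA\cdot V$.

\begin{lemma}\label{genus}
For $d\geq 4n+4$, every curve $\Gamma\subset X$ of geometric genus $g$ satisfies $2g-2\geq\frac d2\deg\Gamma$.
\end{lemma}

\begin{proof}
By Clemens and Ein \cite{clemens,ein} (see also \cite{voisin}), curves on a very general hypersurface of degree $d$ in $\PP^{n+1}$ satisfy $2g-2\geq(d-2n-2)\deg\Gamma$. Let $X_0$ be the preimage of such a hypersurface under a finite linear projection $Y\to\PP^{n+1}$. By the Riemann--Hurwitz formula, the inequality of the lemma holds for every nonconstant map from a smooth curve to $X_0$. Adding over the noncontracted components, it holds for every stable map to $X_0$ of positive degree.

Now consider the forms whose zero locus in $Y$ receives a stable map of a given genus and degree. They make up a closed set defined over $k_0$. If this set contains $f$, it contains every form, including the equation of $X_0$.
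\end{proof}

\begin{proposition}\label{small}
Given $\Delta$ there is an integer $k$ with the following property, for all large $d$. Let $W\subseteq X$ have dimension $w\geq1$ and degree at most $\Delta d$.
\begin{enumerate}
\item If $W\subset V\subseteq Y$ and $\dim V\geq w+2$, then some form of degree $k$ vanishes on $W$ but not on $V$.
\item $W=V\cap X$ for a subvariety $V\subseteq Y$ of dimension $w+1$ and degree $(\deg W)/d$.
\end{enumerate}
\end{proposition}

For $Y$ a projective space, a statement of the type (2) is due to N.~Chen and D.~Yang \cite{cy}.

\begin{proof}
Suppose (1) fails for $k$. Then the $k$-th Veronese image of $W$ spans the same $\PP^r$ as that of $V$, so $r+1\geq\binom{k+w+2}{w+2}$. Put $e=\deg W$, and cut $W$ by $w-1$ general forms of degree $k$. We get a curve $\Gamma\subset X$ of degree $k^{w-1}e$, whose Veronese image has degree $k^we$ and spans $\PP^{r-w+1}$. Lemma \ref{genus} and Castelnuovo's bound give
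\[
\frac d2\,k^{w-1}e\leq 2g(\Gamma)\leq\frac{(k^we)^2}{r-w}\ .
\]
Hence $r-w\leq2\Delta k^{w+1}$. This is impossible once $k$ is large in terms of $\Delta$ and $n$.

For (2), start from $Y$ and apply (1) repeatedly. We reach a subvariety $V\supset W$ of dimension $w+1$ whose degree is bounded independently of $d$. Lemma \ref{bertini} finishes the proof.
\end{proof}

\subsection{Derivations of bounded degree}
Ordinary meromorphic vector fields on $X$ need poles of order comparable to $d$. Clemens, Ein, Voisin and Siu \cite{clemens,ein,voisin,siu} observed that bounded poles suffice if the equation is allowed to vary as well. We need this on every $V\cap X$ with $V$ of bounded degree, even when $V$ depends on $f$. It is convenient to vary equations by letting derivations of the field $\CC$ act on coefficients. Accordingly, \emph{derivations are not assumed to be $\CC$-linear unless we say so}.

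For subvarieties $C\subseteq Z\subseteq\PP$, let $\OO_{Z,C}$ denote the localization of $P/I(Z)$ at the prime ideal of $C$.

\begin{definition}
$Z$ is \textbf{\emph{$\kappa$-flexible along}} $C$ if $\OO_{Z,C}$ is regular, and there is a set $\mathcal D$ of derivations of $P/I(Z)$, homogeneous of multidegree $\kappa\one$, whose $\OO_{Z,C}$-span contains every $\CC$-linear derivation of $\OO_{Z,C}$.
\end{definition}

\begin{proposition}\label{flexible}
Given $\PP$, $\Delta$ and $R\geq1$, there is a $\kappa\geq1$ with the following property. Let $V\subseteq\PP$ have degree at most $\Delta$ and be defined over $k_1$. Let $f_1,\dots,f_l$, with $l\leq2$, be multihomogeneous forms. Let $Z$ be an irreducible component of $V\cap\{f_1=\dots=f_l=0\}$, and let $C\subseteq Z$ be a curve not contained in $\Sing V$. Assume:
\begin{enumerate}
\item[(a)] the transcendence degree over $k_1$ of the coefficients of all the $f_i$ is at least their number minus $R$;
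\item[(b)] for each $i$ there is a factor of $\PP$ in which $f_i$ has degree at least $R^2$ and in which the image of $C$ is not a point.
\end{enumerate}
Then $Z$ is $\kappa$-flexible along $C$.
\end{proposition}

\begin{proof}
Write $\OO=\OO_{V,C}$ and let $\mathfrak m$ be its maximal ideal. In each factor of $\PP$ choose a coordinate that does not vanish on $C$, and call these coordinates \emph{distinguished}. They are units in $\OO$.

\smallskip
\emph{Step 1: varying the equations.} Let $P_i$ be the space of forms with the multidegree of $f_i$. A $k_1$-derivation $\delta$ of $\CC$ acts on $P$ through the coefficients, and preserves $I(V)$. Its values on a transcendence basis may be prescribed freely. So by (a) the subspace
\[
T_i:=\{\delta f_i\mid \delta f_j=0\ \mbox{for}\ j\neq i\}\subseteq P_i
\]
has codimension at most $R$. Choose derivations $\delta_{i,t}$, linear in $t\in T_i$, with $\delta_{i,t}f_i=t$ and $\delta_{i,t}f_j=0$ for $j\neq i$. We let $a\otimes t\in P\otimes T_i$ act as the derivation $a\,\delta_{i,t}$. Its multidegree is that of $a$. Let $\pi:P\otimes P_i\to P$ be multiplication.

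\smallskip
\emph{Step 2: passing from $P_i$ to $T_i$.} Choose monomials $m_j$, at most $R$ of them, forming a basis of a complement of $T_i$. By (b), each $m_j$ is divisible by a monomial $n_j$ of degree $R^2$ in the indicated factor. Consider forms $h_i$ of degree $R^2$ in that factor. Requiring $h_im_j/n_j\in T_i$ for all $j$ imposes at most $R^2$ linear conditions. Vanishing on $C$ imposes at least $R^2+1$. So we can meet the requirement with $h_i\notin\mathfrak m$.

Define a $P$-linear map $\lambda_i:P\otimes P_i\to P\otimes T_i$ by
\[
\lambda_i(1\otimes t)=h_i\otimes t\quad(t\in T_i)\ ,\qquad
\lambda_i(1\otimes m_j)=n_j\otimes(h_im_j/n_j)\ .
\]
It raises the degree of the coefficients by $R^2$, and
\begin{equation}\label{retract}
\pi\circ\lambda_i=h_i\,\pi\ ,\qquad \lambda_i|_{P\otimes T_i}=h_i\ .
\end{equation}

\smallskip
\emph{Step 3: regularity.} Apply \eqref{retract} to a monomial in the distinguished coordinates. It shows that $T_i\not\subseteq\mathfrak m$. Suppose $\sum c_jf_j\in\mathfrak m^2$ with $c_j\in\OO$. Applying $\delta_{i,t}$ gives $c_it\in\mathfrak m$ for all $t\in T_i$, so $c_i\in\mathfrak m$. Thus the $f_i$ are part of a regular system of parameters of $\OO$, and $\OO_{Z,C}=\OO/(f_1,\dots,f_l)$ is regular. Moreover, every $\CC$-linear derivation of this quotient lifts to a $\CC$-linear derivation of $\OO$ that kills the $f_i$.

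\smallskip
\emph{Step 4: generation.} Consider the $\OO$-module
\[
\mathcal K:=\Big\{(\xi,(\tau_i))\in \mathrm{Der}_\CC(\OO)\oplus\bigoplus_i\OO\otimes T_i\ \Big|\ \xi f_i+\pi(\tau_i)=0\ \mbox{for all}\ i\Big\}\ .
\]
We claim that it is generated by homogeneous polynomial elements of bounded multidegree.

The kernel of $\pi$ on $\OO\otimes P_i$ is generated by the elements $x\otimes x'm-x'\otimes xm$, where $x,x'$ are coordinates of one factor and $m$ is a monomial. Indeed, these relations reduce every monomial to the one in the distinguished coordinates. By \eqref{retract}, their images under $\lambda_i$ generate the kernel of $\pi$ on $\OO\otimes T_i$. This accounts for the elements of $\mathcal K$ with $\xi=0$.

Next, $\mathrm{Der}_\CC(\OO)$ is generated by the derivations $\xi$ of Lemma \ref{bounded}(3). Let $y$ be the product of the distinguished coordinates. For a coordinate $x$, let $x^*$ be the distinguished coordinate of the same factor. Then $y\,\xi f_i=\pi(\theta_i)$, where
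\[
\theta_i=\sum_x\frac{y\,\xi(x)}{x^*}\otimes x^*\frac{\partial f_i}{\partial x}\ \in P\otimes P_i\ .
\]
Put $h=\prod h_i$. The element $\big(hy\,\xi,(-(h/h_i)\lambda_i\theta_i)\big)$ lies in $\mathcal K$, has bounded multidegree, and lifts a unit multiple of $\xi$. The claim follows.

Each generator acts on $P$, preserves $I(V)$, and kills the $f_i$. In characteristic zero, a derivation preserving an ideal preserves its minimal primes. So the generators act on $P/I(Z)$. Multiplying them by monomials in the distinguished coordinates, we bring them to a common bounded multidegree $\kappa\one$. By Step 3 their span contains all $\CC$-linear derivations of $\OO_{Z,C}$.
\end{proof}

\subsection{Negative curves}
The next argument is the gap principle from Faltings' product theorem \cite{faltings}, used in the manner of Ein, K\"uchle and Lazarsfeld \cite{ekl}.

\begin{proposition}\label{trap}
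Let $Z\subseteq\PP$ have dimension $p$ and be $\kappa$-flexible along a curve $C$. Let $E$ be an effective $\QQ$-Cartier $\QQ$-divisor on $Z$. Suppose that $eH-E$ is ample and $(E\cdot C)\leq-\eta(H\cdot C)$, where $e$ is a positive integer and $\eta>0$ is rational. Then $C$ lies in a subvariety $W\subsetneq Z$ with
\[
\deg W\leq\Big(\frac{(e+\eta)\,\kappa\,(p+1)}{\eta}\Big)^{p}\deg Z\ .
\]
\end{proposition}

\begin{proof}
For a subvariety $W\supseteq C$, let $\ord_W$ be the order function of the regular local ring $\OO_{Z,W}$. Any derivation lowers $\ord_W$ by at most one. If $0<\ord_Wu<\infty$, then some $\CC$-linear derivation lowers it by exactly one, and hence so does some member of $\mathcal D$.

Take $m$ large and divisible, so that in particular $q:=m\eta/(\kappa(p+1))$ is an integer. Choose $E'\in|m(eH-E)|$ not containing $C$. Then $mE+E'$ is the divisor of a form $u$ of multidegree $me\one$. Let $\nu=\ord_Cu$. There are $\partial_1,\dots,\partial_\nu\in\mathcal D$ such that the form $u_1=\partial_1\cdots\partial_\nu u$, of multidegree $(me+\nu\kappa)\one$, does not vanish on $C$.

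Near any point of the multicone lying over $C$, write $u=aa'$ with $a$ and $a'$ local equations of $mE$ and $E'$. All derivatives of $a$ of order less than $\nu$ vanish on $C$. By the Leibniz rule, $u_1=a'\,\partial_1\cdots\partial_\nu a$ along $C$. So the divisor of $u_1$ on the normalization of $C$ contains the pullback of $E'$, and
\[
(me+\nu\kappa)(H\cdot C)\geq(E'\cdot C)\geq(me+m\eta)(H\cdot C)\ .
\]
Hence $\nu\geq(p+1)q$.

For $0\leq i\leq p$, let $Z_i\subsetneq Z$ be the common zero set of the $\mathcal D$-derivatives of $u$ of order at most $iq$. A subvariety $W\supseteq C$ lies in $Z_i$ exactly when $\ord_Wu>iq$. In particular $C\subseteq Z_p\subseteq\dots\subseteq Z_0$. The largest dimension of a component of $Z_i$ containing $C$ is nonincreasing in $i$, and lies between $1$ and $p-1$. So for some $i<p$, the sets $Z_i$ and $Z_{i+1}$ have a common component $W\supseteq C$.

The equations of $Z_i$ vanish to order greater than $q$ along $W$. After multiplication by monomials, they give a linear system in $|NH|$ with base locus $Z_i$, where $N=me+pq\kappa\leq m(e+\eta)$. Let $r=\codim_ZW$. Then $r$ general members of the system have $W$ as a proper component of their intersection, with multiplicity at least $q^r$. The refined B\'ezout theorem \cite[\S12.3]{fulton} gives $q^r\deg W\leq N^r\deg Z$, which implies the stated bound.
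\end{proof}

\section{Restriction of Positivity and of Stability}\label{sec:restriction}

\subsection{Ample cones}
Say that $D\in N^1(Y)_\RR$ is \textbf{\emph{positive on}} a subvariety $V$ if $(D^q\cdot A\cdot V')>0$ for every $V'\subseteq V$ of dimension $q+1\geq2$. We prove Theorem \ref{ample} in a form that is uniform in $V$.

\begin{proposition}\label{uniform}
Given $D\in N^1(Y)_\RR$ and $\Delta$, there are $\eta>0$ and $d_0$ with the following property. If $X$ is generic of degree $d\geq d_0$, and $D$ is positive on a subvariety $V$ of degree at most $\Delta$, then $D-\eta A$ is nef on $V\cap X$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, for all $\Delta$ at once. If $\dim V\leq1$, then $V\cap X$ is finite by Lemma \ref{bertini}. Let $\dim V=p+1\geq2$. Then $Z=V\cap X$ is a variety of class $dA\cdot V$. All constants below are independent of $d$ and of the choice of $V$.

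Write $D_t=D-tA$, and fix $t_0>0$ with $D_{-t_0}$ ample. Positivity, applied to linear sections of $V$, gives $(D^j\cdot A^{p+1-j}\cdot V)>0$ for $0\leq j\leq p$. There are only finitely many classes $[V]$. So there are $\eta_1>0$ and a rational $\eta_2>0$ such that
\begin{equation}\label{volume}
(D_t^p\cdot Z)>p\,\eta_2\,(D_t^{p-1}\cdot A\cdot Z)\qquad\mbox{for}\ -t_0\leq t\leq\eta_1\ .
\end{equation}

Let $t\geq-t_0$ be the largest number for which $D_t$ is nef on $Z$. We may assume $t\leq\eta_1$. Siu's criterion \cite[\S2.2]{lazarsfeld} says that a difference $\alpha-\beta$ of nef classes on $Z$ is big if $(\alpha^p)>p(\alpha^{p-1}\cdot\beta)$. By \eqref{volume}, $D_t-\eta_2A$ is big on $Z$. Choose a rational class $E$ such that
\[
E-(D_t-\eta_2A)\qquad\mbox{and}\qquad(D_t-\tfrac12\eta_2A)-E
\]
are both ample on $Y$. Then $E|_Z$ is represented by an effective $\QQ$-Cartier divisor, and $eA-E$ is ample for a constant $e$.

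Let $0<\epsilon<\eta_2/4$. Since $t$ is maximal, there is a curve $C\subseteq Z$ with $(D_t\cdot C)<\epsilon(A\cdot C)$. For this curve, $(E\cdot C)\leq-\frac14\eta_2(A\cdot C)$.

We claim that $C$ lies in a subvariety $V_1\subsetneq V$ of degree at most a constant $\Delta_1$. If $C\subseteq\Sing V$, this is Lemma \ref{bounded}(2). Otherwise $Z$ is $\kappa$-flexible along $C$, by Lemma \ref{bounded}(1) and Proposition \ref{flexible}. Proposition \ref{trap} then puts $C$ in a subvariety $W\subsetneq Z$ of degree at most a constant times $d$. Since $\dim W\leq\dim V-2$, Proposition \ref{small}(1) proves the claim.

By induction, $((D-\eta_3A)\cdot C)\geq0$ for large $d$, where $\eta_3>0$ depends only on $D$ and $\Delta_1$. Thus $t+\epsilon>\eta_3$. Letting $\epsilon\to0$, we see that $\eta=\min(\eta_1,\eta_3)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
Assume (1). By Proposition \ref{uniform} with $V=Y$, there is an $\eta>0$ such that $L-2\eta A$ is nef on a generic $X_d$ for all large $d$. Choose a rational class $L'$ with $L'-(L-2\eta A)$ and $(L-\eta A)-L'$ ample. Then $L'$ is ample on a generic $X_d$. Ampleness is a Zariski open condition in proper families \cite[Theorem 1.2.17]{lazarsfeld}, so (2) holds. Clearly (2) implies (3). Finally, assume (3). Given $V$, choose a general $X_d$ that does not contain it. Then $d(L^p\cdot A\cdot V)=(L^p\cdot X_d\cdot V)>0$.
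\end{proof}

\subsection{Slope inequalities as ampleness}
A slope inequality is not a condition on a single divisor class of $Y$. It becomes one after we multiply by a line.

Let $L$ be a line bundle on $Y$, and let $B$ be very ample, giving an embedding $Y\subset\PP^{M'}$. Let $c=b_0/a_0$ with $a_0,b_0$ positive integers. On $Y\times\PP^1$ let $F$ be the class of a slice $Y\times\{z\}$, and put
\[
D:=L-F\ ,\qquad G:=a_0B+b_0F\ .
\]
Since $F^2=0$, we have
\begin{equation}\label{identity}
\frac1{a_0}\,D^q\cdot G=L^q\cdot B+F\cdot(cL^q-q\,L^{q-1}\cdot B)\ .
\end{equation}

Embed $Y\times\PP^1$ by the Segre--Veronese map of $\PP^{M'}\times\PP^1$ of bidegree $(a_0,b_0)$. The hyperplane class is $G$, and everything proved so far applies with $(Y\times\PP^1,G)$ in place of $(Y,A)$. Let $X'$ be a generic hypersurface section of degree $d'$. It is defined by a generic form $g$ of bidegree $(a,b)=d'(a_0,b_0)$. For large $d'$ the map $X'\to Y$ is finite, because the $b+1$ coefficients of $g$ as a binary form have no common zero on $Y$.

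\begin{lemma}\label{dictionary}
Let $Z\subseteq Y$ be a subvariety on which $L$ is ample.
\begin{enumerate}
\item If $D$ is nef on $(Z\times\PP^1)\cap X'$, then $\mu_B(W)\leq c$ for all $W\subseteq Z$. If $D$ is ample there, the inequalities are strict.
\item Let $U\subseteq Z\times\PP^1$ be a subvariety. Suppose that for some $z\in\PP^1$, every subvariety $W$ of $U_z:=U\cap(Z\times\{z\})$ has $\mu_B(W)<c$. Then $D$ is positive on $U$ with respect to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), evaluate \eqref{identity} on $W\times\PP^1$ with $q=\dim W$. The first term on the right vanishes.

For (2), let $U'\subseteq U$ have dimension $q+1\geq 2$. If $U'$ lies in a slice, then $F\cdot U'=0$ and $(L^q\cdot B\cdot U')>0$. Otherwise $F\cdot U'$ is represented by a nonzero effective cycle in $U_z$. In that case the second term of \eqref{identity} is positive and the first is nonnegative.
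\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
After rescaling, we may assume that $L$ is a line bundle and $B$ is very ample. Enlarge $k_0$ so that the embedding $Y\subset\PP^M\times\PP^{M'}$ is defined over it. We work in $\PP=\PP^M\times\PP^{M'}\times\PP^1$, where $H$ restricts to $A+B+F$. Let $X=Y\cap\{f=0\}$ be generic. We prove the following by induction on $p$.

\begin{quote}
$(*_p)$ Given $\Delta$ and $c>\mu_{\max}$, the following holds for all large $d$. If $V\subseteq Y$ has dimension at most $p+1$ and degree at most $\Delta$, then $\mu_B(W)<c$ for every $W\subseteq V\cap X$.
\end{quote}

The case $p=0$ follows from Lemma \ref{bertini}. Let $p\geq1$ and $\dim V=p+1$, and put $Z=V\cap X$. Since $c$ is arbitrary, it suffices to prove $\mu_B(W)\leq c$ for rational $c>\mu_{\max}$. In what follows, a \emph{constant} may depend on $Y,L,B,c,\Delta$, but not on $V$, $d$ or $d'$.

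We fix a large $d$ and the subvariety $V$, and only then let $d'$ grow. Let $k_1$ be as in Lemma \ref{bounded}, and take $X'$ generic over the field generated by $k_1$ and the coefficients of $f$. By Bertini's theorem,
\[
Z':=(Z\times\PP^1)\cap X'
\]
is integral of dimension $p$. Its degree is at most a constant times $dd'$. By Lemma \ref{dictionary}(1), it is enough to show that $D$ is nef on $Z'$ for large $d'$.

\smallskip
\emph{Step 1: an effective divisor.} Put $L_\eta=L-\eta(A+B)$, so that $D-\eta H=L_\eta-(1+\eta)F$. There is a rational constant $\eta>0$ such that $L_\eta$ is ample on $X$ and
\begin{equation}\label{topdegree}
c\,(L_\eta^p\cdot Z)-p(1+\eta)(L_\eta^{p-1}\cdot B\cdot Z)>0\ .
\end{equation}
The first property comes from Proposition \ref{uniform}. The second holds because $\mu_B(Z)=\mu_B(A\cdot V)<c$ and there are finitely many classes $[V]$.

For $m$ large and divisible, put $m'=m(1+\eta)$ and $\mathcal M=m(D-\eta H)$. We have the exact sequence
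\[
H^0(Z',\mathcal M)\longrightarrow H^1(Z\times\PP^1,\mathcal M-aB-bF)\longrightarrow H^1(Z\times\PP^1,\mathcal M)\ .
\]
Both bundles on $Z\times\PP^1$ have negative degree on $\PP^1$. The K\"unneth formula and asymptotic Riemann--Roch therefore give
\begin{align*}
h^0(Z',\mathcal M)&\geq(m'+b-1)\,h^0(Z,mL_\eta-aB)-(m'-1)\,h^0(Z,mL_\eta)\\
&=\frac{m^p}{p!}\Big(b\,(L_\eta^p\cdot Z)-a\,p(1+\eta)(L_\eta^{p-1}\cdot B\cdot Z)\Big)+O(m^{p-1})\ .
\end{align*}
The leading coefficient is positive by \eqref{topdegree}. So there is an effective $\QQ$-Cartier divisor $E\sim_\QQ D-\eta H$ on $Z'$.

\smallskip
\emph{Step 2: trapping a negative curve.} Suppose $C\subseteq Z'$ is a curve with $(D\cdot C)<0$. We claim that $C$ lies in a subvariety $U\subseteq Z\times\PP^1$ on which $D$ is positive, and whose degree is bounded independently of $d'$.

Suppose first that $C\subseteq(\Sing V)\times\PP^1$. By Lemma \ref{bounded}(2), the image of $C$ in $Y$ lies in some $V_1\subsetneq V$ of degree at most a constant. Take $U=(V_1\cap X)\times\PP^1$. The claim follows from $(*_{p-1})$ and Lemma \ref{dictionary}(2).

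Otherwise, apply Proposition \ref{flexible} to $V\times\PP^1$ and the forms $f,g$. Condition (b) holds because $X'\to Y$ is finite. So $Z'$ is $\kappa$-flexible along $C$, with $\kappa$ a constant. Since $(E\cdot C)<-\eta(H\cdot C)$, Proposition \ref{trap} gives $C\subseteq W'\subsetneq Z'$, where the $G$-degree of $W'$ is at most $Kdd'$ for a constant $K$. Put $w=\dim W'$, so $1\leq w\leq p-1$.

Now apply Proposition \ref{small}(2) to $X'$, with $Kd$ in place of $\Delta$. For large $d'$ it gives
\[
W'=U\cap X'\ ,\qquad\dim U=w+1\ ,\qquad (G^{w+1}\cdot U)\leq Kd\ .
\]
We must have $U\subseteq Z\times\PP^1$. If not, $W'$ would be a component of $U\cap(Z\times\PP^1)$. By B\'ezout's theorem its degree would be bounded independently of $d'$, whereas its $G$-degree is at least $d'$.

Choose $z$ such that $U$ is not contained in the slice over $z$. Each component of $U_z$ is a subvariety of $Z$ of dimension $w\leq\dim V-2$, and its degree is at most a constant times $d$. By Proposition \ref{small}(1), applied this time to $X$, each component lies in a subvariety $V_1\subsetneq V$ of degree at most a constant. By $(*_{p-1})$, all subvarieties of $U_z$ have slope less than $c$. Lemma \ref{dictionary}(2) proves the claim. Note that $(*_{p-1})$ was used only for degrees bounded by a constant, so the lower bound needed for $d$ does not depend on $V$ or $d'$.

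\smallskip
\emph{Step 3: conclusion.} Apply Proposition \ref{uniform} to $(Y\times\PP^1,G)$. For large $d'$, it shows that $D$ is nef on $U\cap X'$, simultaneously for all $U$ as in the claim. This contradicts $(D\cdot C)<0$. So $D$ is nef on $Z'$, and $(*_p)$ is proved.

Taking $V=Y$ proves the theorem for generic $X$. For such an $X$ and rational $c>\mu_{\max}$, Lemma \ref{dictionary}(2) shows that $D$ is positive on $X\times\PP^1$. By Proposition \ref{uniform}, $D$ is ample on $(X\times\PP^1)\cap X'$ for some $X'$. Keep this $X'$ fixed. Ampleness of $D$ there, and of $L$ on $X$, are Zariski open conditions on $f$. Lemma \ref{dictionary}(1) now gives the theorem for general $X_d$.
\end{proof}

\subsection{The lower bound for the K-energy}
\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose a rational $t'\in(t,s(L))$ such that $B=A-t'L$ is ample, and put $\tau=(t'-t)/3$. For $V\subseteq Y$ of dimension $p+1$, the definition of $s(L)$ gives
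\[
\mu_B(A\cdot V)=\mu(A\cdot V)-pt'\leq\mu(A\cdot Y)-nt'=\mu_B(A\cdot Y)\ .
\]
So $\mu_{\max}=\mu_B(A\cdot Y)$. Let $d$ be large and $X=X_d$ general, and note that $\mu_B(X)=\mu_B(A\cdot Y)$. By Theorem \ref{slopes}, $\mu_B(W)<\mu_B(X)+\tau$ for all $W\subseteq X$.

By Theorem \ref{ample} there is a $K$, independent of $d$, such that $KL\pm K_Y$ are ample on $X$. Hence $|\mu_{K_Y}(W)|\leq nK$ for all $W\subseteq X$. By adjunction,
\[
B_d:=\frac1d(K_X-tdL)=B+(t'-t)L+\frac1dK_Y\ .
\]
This class tends to $A-tL$, so it is ample for large $d$. For $W\subsetneq X$ of dimension $w$ and large $d$,
\[
\mu_{B_d}(X)-\mu_{B_d}(W)\geq-\tau+3\tau(n-w)-\frac{2nK}{d}\geq\tau\ .
\]
By Theorem \ref{jequation}, $\mathcal J_\chi$ is bounded below for $\chi=-\mathrm{Ric}(\om)-td\,\om$, a form in the class $dB_d$. Formula \eqref{chenformula} now gives
\[
\nu_\om=\mathrm{Ent}+\mathcal J_\chi+td\,(I_\om-J_\om)\geq td\,(I_\om-J_\om)-\mathrm{const}\ .\qedhere
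\]
\end{proof}

\subsection{The upper bound for the K-energy}
\begin{proof}[Proof of Theorem \ref{main}(1)]
Choose $V\subsetneq Y$, of dimension $p+1$ and codimension $k=n-p$, with $\mu(A\cdot Y)-\mu(A\cdot V)<tk$. Let $\mathcal Y\to Y\times\PP^1$ be a $\CC^*$-equivariant log resolution of the ideal of $V\times\{0\}$ and of the central fibre, which is an isomorphism away from that fibre. Let $E$ be the divisor defined by the pulled back ideal, and put $\mathcal L=L-\epsilon E$ with $\epsilon>0$ rational.

For general $X=X_d$, the preimage $\mathcal X\subset\mathcal Y$ of $X\times\PP^1$ is smooth of class $dA$, and is transverse to all strata of the central fibre. Suppose the ideal of $V$ is generated in degrees at most $\Delta$, and take $\eta$ from Theorem \ref{ample}. If $\epsilon\Delta<\eta$, then
\[
\mathcal L=(L-\epsilon\Delta A)+\epsilon(\Delta A-E)
\]
is relatively semiample on $\mathcal X$. So $(\mathcal X,\mathcal L)$ is a test configuration for $(X,L)$, for all large $d$.

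For a class $B$ on $Y$, the invariant \eqref{jna} of this test configuration is
\[
\mathcal J_B^{\NA}=\frac{1}{(L^n\cdot A)}\Big((B\cdot\mathcal L^n\cdot A)-\frac{\mu_B(A\cdot Y)}{n+1}(\mathcal L^{n+1}\cdot A)\Big)\ .
\]
It does not depend on $d$. By adjunction, the relative log canonical divisor of $\mathcal X$ is the restriction of that of $\mathcal Y$. So $\mathrm{Ent}^{\NA}$ does not depend on $d$ either.

The pushforward of $(-E)^j$ to $Y\times\PP^1$ is zero for $1\leq j\leq k$, and is $-[V\times\{0\}]$ for $j=k+1$. Expanding in $\epsilon$, and using $\binom{n}{k+1}=\frac{p}{n+1}\binom{n+1}{k+1}$, we find
\[
\mathcal J_B^{\NA}=\binom{n+1}{k+1}\frac{(L^p\cdot A\cdot V)}{(n+1)(L^n\cdot A)}\big(\mu_B(A\cdot Y)-\mu_B(A\cdot V)\big)\,\epsilon^{k+1}+O(\epsilon^{k+2})\ .
\]
For $B=L$ the difference of slopes equals $k$. So we can fix $\epsilon$, independent of $d$, with $\mathcal J_L^{\NA}>0$ and $\mathcal J_A^{\NA}<t\,\mathcal J_L^{\NA}$. Since $K_X=K_Y+dA$, Theorem \ref{slopeformula} gives
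\[
\sigma(X,L)\,\mathcal J_L^{\NA}\leq\mathrm{Ent}^{\NA}+\mathcal J_{K_Y}^{\NA}+d\,\mathcal J_A^{\NA}\ .
\]
Hence $\sigma(X,L)\leq td$ for large $d$.
\end{proof}

The last assertion of Theorem \ref{main} follows from (1) and (2), because $A-tL$ is ample for all small $t$.

\section{Appendix I: Results Used from K\"ahler Geometry}\label{appendix}

Let $(X,L)$ be a polarized manifold of dimension $n$ and let $\om\in c_1(L)$ be a K\"ahler form. Write $\om_\vp=\om+\frac{\sqrt{-1}}{2\pi}\partial\overline\partial\vp$ and $\mathcal H_\om=\{\vp\in C^\infty(X)\mid\om_\vp>0\}$. The Ricci form is normalized to lie in $c_1(X)$.

For a closed real $(1,1)$-form $\chi$ in a class $B$, define $\mathcal J_\chi$ on $\mathcal H_\om$ by $\mathcal J_\chi(0)=0$ and
\[
\frac{d}{dt}\mathcal J_\chi(\vp_t)=\frac1{(L^n)}\int_X\dot\vp_t\,\big(n\chi\wedge\om_{\vp_t}^{n-1}-\mu_B(X)\,\om_{\vp_t}^n\big)\ .
\]
This functional is linear in $\chi$, and changes by a bounded amount when $\chi$ changes within its class. In terms of Aubin's functionals, $\mathcal J_\om=I_\om-J_\om$, which lies between $\frac1nJ_\om$ and $nJ_\om$. So $\sigma(X,L)>0$ means that $\nu_\om$ is proper in the usual sense. The Mabuchi energy is given by X.~Chen's formula \cite{xchen}:
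\begin{equation}\label{chenformula}
\nu_\om=\mathrm{Ent}+\mathcal J_{-\mathrm{Ric}(\om)}\ ,\qquad
\mathrm{Ent}(\vp)=\frac1{(L^n)}\int_X\log\Big(\frac{\om_\vp^n}{\om^n}\Big)\,\om_\vp^n\geq0\ .
\end{equation}

\begin{theorem}[G.~Chen \cite{gchen}]\label{jequation}
Let $B$ be a K\"ahler class. Suppose there is a $\tau>0$ with $\mu_B(W)\leq\mu_B(X)-\tau$ for all subvarieties $W\subsetneq X$ of positive dimension. Then $\mathcal J_\chi$ is bounded below for $\chi\in B$.
\end{theorem}

\begin{theorem}[Chen--Cheng \cite{cc}, Berman--Berndtsson \cite{bb}]\label{existence}
If $\sigma(X,L)>0$, then $c_1(L)$ contains a cscK metric. If $c_1(L)$ contains a cscK metric, then $\nu_\om$ is bounded below.
\end{theorem}

Let $(\mathcal X,\mathcal L)$ be a smooth, compactified, relatively semiample test configuration dominating $X\times\PP^1$. Put
\begin{equation}\label{jna}
\begin{split}
\mathcal J_B^{\NA}&=\frac1{(L^n)}\Big((B\cdot\mathcal L^n)-\frac{\mu_B(X)}{n+1}(\mathcal L^{n+1})\Big)\ ,\\
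\mathrm{Ent}^{\NA}&=\frac1{(L^n)}\big((K_{\mathcal X/X\times\PP^1}+\mathcal X_{0,\mathrm{red}}-\mathcal X_0)\cdot\mathcal L^n\big)\ .
\end{split}
\end{equation}

\begin{theorem}[Boucksom--Hisamoto--Jonsson \cite{bhj}]\label{slopeformula}
There is a ray in $\mathcal H_\om$ along which $\nu_\om$ has asymptotic slope $\mathrm{Ent}^{\NA}+\mathcal J_{K_X}^{\NA}$, and $I_\om-J_\om$ has asymptotic slope $\mathcal J_L^{\NA}$.
\end{theorem}

\section{Appendix II: Bundles vs. Polarizations}

The table sets our results beside the restriction theorem of Mehta and Ramanathan \cite{mr} for a vector bundle $\mathcal E$ on $Y$. In both columns $d$ is large and $X_d$ is general.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
\textbf{Vector bundles}&\textbf{Polarizations}\\ \hline
subsheaves of $\mathcal E$&subvarieties $V$ of $Y$\\ \hline
degree divided by rank&$\mu(A\cdot V)$\\ \hline
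semistability passes to $X_d$&maximal slopes on $X_d$ converge to $\mu_{\max}$\\ \hline
Donaldson's functional&the Mabuchi energy\\ \hline
Hermitian Einstein metrics&cscK metrics
\end{tabular}
\end{center}
\medskip

\end{document}
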